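# Fractal Analysis of Reordered Time Series: Multifractality without Two- or Three-Point Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the scaling laws, with local exponents between 0 and 1, that multifractal detrended fluctuation analysis (MF-DFA) can return when the values of a light-tailed record are reordered. The only restrictions are a convexity condition and a counting condition. Every such law with $h(2)=1/2$ is attained, for positive and negative moments together, by a series whose two- and three-point distributions are exactly those of the shuffled record. If the $k$-point distributions are those of the shuffled record and $k\ge4$, then $h(q)=1/2$ for $0<q\le2\lfloor k/2\rfloor$, and no further restriction arises for $q>0$. We also obtain a sharp bound on the width of the singularity spectrum in terms of the fitting range.

## I. Introduction

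Fluctuations in plasmas, turbulent fluids and many other systems cannot always be described by one scaling exponent. MF-DFA [1] assigns to a record a generalized Hurst exponent $h(q)$, and the record is called multifractal when $h$ depends on $q$. Two origins are usually considered: (i) a broad distribution of values and (ii) temporal correlations. They are separated by comparison with shuffled and phase-randomized series [1,2].

Kimiagar *et al.* [3] applied this procedure to the current of a helium discharge. They found Hurst exponents between 0.37 and 0.48, with $h(q)$ larger for positive than for negative moments, and attributed the multifractality mainly to correlations. Later, Kwapień *et al.* [4] showed that apparent multifractality disappears for positive moments in memoryless series from the Gaussian basin, and gave an indicative argument for negative moments. Their calculation factorizes moments of every order, so it uses full independence. Kluszczyński *et al.* [5] studied numerically how the tails affect the width of the spectrum when correlations are present. Shuffled and surrogate comparisons remain the working tools of the subject [6,7].

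These results do not say which correlations are needed. The multifractal random walk [8] has uncorrelated increments, but their magnitudes are correlated. It is also known that pairwise or $k$-wise independent variables can violate the central limit theorem [9–12], even with an arbitrary marginal when $k=3$ [13]. Those examples concern limit laws and boundedness of sums, and do not describe the possible $h(q)$. Functions and measures with prescribed spectra have been constructed [14,15], but without prescribing the values of a series or its joint distributions.

Here we solve the inverse problem under these constraints, for an arbitrary light-tailed record. We find all attainable scaling laws, show that the mean power spectrum can be held fixed while all exponents other than $h(2)$ vary, and identify four as the first order at which the absence of correlations restricts more than $h(2)$.

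Section II describes the method and the reordering scheme. Section III characterizes the attainable scaling laws. Section IV deals with the order of the correlations, and Section V summarizes the results and their limits.

## II. Analysis techniques and setup

### A. MF-DFA method

For a series $y_1,\dots,y_N$ of mean zero, the steps are as follows.

(i) Form the profile $Y(i)=\sum_{j\le i}y_j$.

(ii) For an interval $\Delta$, let $F(\Delta)$ be the root mean square residual of the least-squares polynomial fit to $Y$ on $\Delta$. The degree is fixed and at least one.

(iii) Average over the segments $\Delta_m=((m-1)s,ms]$, $m\le N_s=\lfloor N/s\rfloor$:

$$Z_q=\frac1{N_s}\sum_mF(\Delta_m)^q,\qquad F_q(s)=Z_q^{1/q},\qquad q\ne0. \tag{1}$$

(iv) Read $h(q)$ from the slope of $\log F_q(s)$ against $\log s$. The singularity strength is $\alpha=\zeta'(q)$, where $\zeta(q)=qh(q)$.

### B. Data description and scaling surfaces

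Let $N=2^J\to\infty$. For each $N$ we are given a record $x_1,\dots,x_N$ with mean 0, variance 1 and $\max|x_i|=N^{o(1)}$. This is what we mean by light-tailed, and nothing else is assumed. A *reordering* is a series $y_i=x_{\pi(i)}$, where $\pi$ is a random permutation whose law may depend on the record.

We say that a reordering *realizes* $\Phi$ if, for all $q\ne0$ and $0<u<1$,

$$\log_NF_q(s)\to\Phi(q,u)\quad\text{in probability whenever }\log_Ns\to u. \tag{2}$$

We require this both for a single series and when (1) pools the segments of $N^b$ independent copies, for every fixed integer $b\ge1$. Thus time averages and ensemble averages must give the same exponents.

The local Hurst exponent at scale $N^u$ is $\partial_u\Phi$, so crossovers are allowed. We work throughout with *noise-like* surfaces, defined by

$$\Phi(q,0)=0,\qquad0\le\Phi(q,u')-\Phi(q,u)\le u'-u\quad(0\le u\le u'\le1). \tag{3}$$

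Put $\Lambda(q,u)=q\Phi(q,u)$ and $\Lambda(0,u)=0$. A noise-like surface is *admissible* if, for every $u$,

- **(C1)** $\Lambda(\cdot,u)$ is convex;
- **(C2)** $|\Phi(p,u)-\Phi(q,u)|\le(1-u)\,|1/p-1/q|$ whenever $pq>0$.

Set $L=\max(J^2,2\max|x_i|)=N^{o(1)}$. We write $f\lesssim g$ if $f\le L^Cg$ for a constant $C$ and all large $N$, and $f\approx g$ if this holds in both directions. *Negligible* means smaller than every negative power of $N$. An event holds *with overwhelming probability* (w.o.p.) if its complement has uniformly negligible probability. Polynomially many such events hold simultaneously w.o.p.

### C. Shuffled, surrogate and reordered data

The shuffled series corresponds to a uniform $\pi$, so all reorderings have the same shuffled series. A phase-randomized surrogate retains only the power spectrum.

A reordering is *$k$-wise uniform* if $\pi$, restricted to any $k$ indices, has the same law as a uniform permutation. Every correlation function of at most $k$ times, linear or nonlinear, then equals that of the shuffled record. For $k\ge2$ this includes the correlations of magnitudes, squares and signs at all lags.

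Our reorderings are built by repeated halving. A *block of level $n$* is a dyadic interval $B$ of length $\ell=2^n$. Initially all the values belong to the block of level $J$. For $n=J,\dots,1$, each block is treated as follows.

(i) Arrange its values uniformly at random into ordered pairs $(x_i',x_i'')$, $i\le\ell/2$. Put $w_i=(x_i'-x_i'')/L\in[-1,1]$ and $W=\sum w_i^2$.

(ii) Draw signs $\varepsilon_i=\pm1$. Send $x_i'$ to the left half and $x_i''$ to the right half if $\varepsilon_i=1$, and do the opposite otherwise.

Independent fair signs give the uniform shuffle. In general, the difference between the sums over the two halves is $D_B=L\,w\cdot\varepsilon$, and the Haar expansion of $y$ gives

$$Y=\sum_BD_B\psi_B. \tag{4}$$

Here $\psi_B$ is the tent on $B$ with height $1/2$ and slopes $\pm1/\ell$.

A block is *balanced* if the means of $x$ and of $x^2-1$ over its values are at most $(J-n)/(4J)$ in absolute value. It is *active* if it is balanced, $\ell\ge L^{20}$ and $W\ge\ell/L^3$. Inactive blocks always use independent fair signs.

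## III. Fractal analysis of reordered time series

**Theorem 1.** *For every light-tailed record, a noise-like surface is realized by some reordering if and only if it is admissible. The reorderings can be chosen so that any two surfaces with the same $\Phi(2,\cdot)$ give the same covariances $\mathbb E\,y_iy_j$, and hence the same mean power spectrum, up to a negligible error.*

Necessity is elementary. Hölder's inequality makes $\log Z_q$ convex, which gives (C1), as for the moment scaling functions of [16]. For $N_s$ positive numbers and $pq>0$, the power means of orders $p$ and $q$ differ by a factor of at most $N_s^{|1/p-1/q|}$, which gives (C2). For sufficiency, fix an admissible $\Phi$.

### A. Choice of the amplitudes

As in wavelet constructions of prescribed spectra [14,15], we first decide how large each $D_B$ should be. For $0<t\le1$ define

$$A_+(u,t)=\inf_{q>0}N^{\Phi(q,u)}t^{-1/q},\qquad A_-(u,t)=\sup_{q<0}N^{\Phi(q,u)}t^{-1/q}.$$

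The function $A_+$ is nonincreasing in $t$, and $A_-$ is nondecreasing. By (C1), $\Phi$ is nondecreasing in $q$. Together with (3), this gives, for all $t,t'$ and $u'\ge u$,

$$1\le A_-(u,t)\le A_+(u,t')\le N^u,\qquad1\le\frac{A_\pm(u',t)}{A_\pm(u,t)}\le N^{u'-u}. \tag{5}$$

For $\pm q>0$ we have

$$tA_\pm(u,t)^q\le N^{\Lambda(q,u)},\quad\text{with equality at some }t=t_q(u)\in[N^{u-1},1]. \tag{6}$$

The inequality follows from the definition. For equality, take a supporting line $p\mapsto\alpha p-\beta$ of $\Lambda(\cdot,u)$ at $q$. Evaluating it at $p=0$ gives $\beta\ge0$. Comparing $q$ with a $p$ of the same sign and larger modulus in (C2) gives $\beta\le1-u$. At $t=N^{-\beta}$ the extremum defining $A_\pm$ is attained at $q$.

Letting $p\to\infty$ in (C2) also yields

$$A_+(u,t)^q\le N^{\Lambda(q,u)}/\max(t,N^{u-1})\qquad(q>0). \tag{7}$$

Let $t_B$ be the first site of $B$ divided by $N$. Attach to each block a variable $U_B$, uniform on $(0,1)$, in one of two ways.

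- *Clustered choice:* $U_B=t_B+\omega_n \bmod 1$, with independent uniform $\omega_1,\dots,\omega_J$.
- *Independent choice:* all the $U_B$ are independent.

Call $B$ *marked* if $U_B\le1/L$, and define its amplitude by

$$r_B=\begin{cases}A_+(n/J,\,U_B/L^{16}),&B\text{ marked},\\ A_-(n/J,\,t_B),&\text{otherwise}.\end{cases}$$

Then $1\le r_B\le\ell$. Restricting to $U_B\le t_q/L$ for the lower bound, and integrating (7) for the upper bound, we get

$$L^{-1}N^{\Lambda(q,n/J)}\le\mathbb E\,r_B^q\le L^{17}N^{\Lambda(q,n/J)}\qquad(q>0). \tag{8}$$

Given the $U$'s, the earlier levels and the pairings, different blocks of a level draw their signs independently. The law used in $B$ depends only on $B$, $w$ and $U_B$. On active blocks we require, uniformly in these data:

- **(S1)** $\varepsilon$ and $-\varepsilon$ have the same law;
- **(S2)** $\mathbb E(w\cdot\varepsilon)^2\gtrsim r_B^2$, and $|w\cdot\varepsilon|\lesssim r_B$ w.o.p.;
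- **(S3)** for each fixed vector $a$ with $|a_i|\le1$, $|a\cdot\varepsilon|\le\ell/L^3$ w.o.p.

### B. From the amplitudes to the fluctuation functions

**Lemma 1.** *Assume (S1)–(S3) and condition on the $U$'s.*

*(i) W.o.p., every block with $\ell\ge L^{20}$ is active, and $|D_B|\lesssim r_B$ for all blocks.*

*(ii) Fix $\delta>0$. Let $\mathcal B$ be a set of at least $N^\delta$ blocks of a common length $\ell\ge L^{20}$. W.o.p., $\gtrsim|\mathcal B|$ of them satisfy $F(B)\gtrsim r_B$.*

*Proof.* (i) The root is balanced. The values in a balanced block have variance at least $1/2$, so $\mathbb E\,L^2W\ge\ell/2$. Exchanging two values in the pairing changes $L^2W$ by at most $2L^2$. The bounded-differences inequality for uniform permutations [17] gives $\mathbb P(L^2W<\ell/4)\le2e^{-c\ell/L^4}$. Hence a balanced block with $\ell\ge L^{20}$ is active w.o.p.

The mean of a function $f$ over a half differs from its mean over $B$ by $\pm\ell^{-1}\sum\varepsilon_i[f(x_i')-f(x_i'')]$. For $f=x$ and $f=x^2$, (S3) bounds this by $1/L\le1/(4J)$ w.o.p. Both halves are therefore balanced, and induction applies. The bound on $D_B$ follows from (S2), or from $|D_B|\le L\ell$ when $\ell<L^{20}$.

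(ii) Condition on the sets of values in the blocks of this level, which are all balanced w.o.p. Let $\chi$ be the residual of the polynomial fit to $\psi_B$ on $B$, normalized to unit mean square. Let $X=\langle Y,\chi\rangle$, where the bracket is the average of the product over $B$. Then $|X|\le F(B)$.

Tents of larger blocks are affine on $B$, so

$$X=\sum_{B'\subseteq B}c_{B'}D_{B'},\qquad c_{B'}=\langle\psi_{B'},\chi\rangle.$$

The coefficient $c_B$ is bounded below by a positive constant, because a tent is not a polynomial. By Cauchy–Schwarz, $\sum c_{B'}^2\le1$ on each level.

Put $V=\sum c_{B'}^2r_{B'}^2\gtrsim r_B^2$. Blocks shorter than $L^{20}$ contribute $\lesssim1$ to $V$. By (S1) the $D_{B'}$ are martingale differences, so (S2) gives $\mathbb EX^2\gtrsim V$. The argument of (i) and the sure bound $|D_{B'}|\le LN$ give $\mathbb ED_{B'}^4\lesssim r_{B'}^4$. The Burkholder and Minkowski inequalities then give $\mathbb EX^4\lesssim V^2$.

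By the Paley–Zygmund inequality, $F(B)\gtrsim r_B$ with probability $\gtrsim1$. These events are conditionally independent for different $B$, and Chernoff's bound finishes the proof. ∎

**Lemma 2.** *Under (S1)–(S3), the clustered choice realizes $\Phi$. The independent choice does so too if $\Phi(q,u)=u/2$ for all $q\le2$.*

*Proof.* By continuity in $u$ we may put $u=\log_Ns$. We must show that $Z_q=N^{\Lambda(q,u)+o(1)}$. Since $F(\Delta)$ is a seminorm of $Y$ that vanishes on affine functions, (4) gives

$$F(\Delta)\le\sum_{2^n\le s}\Big[\frac{2^n}s\sum_{B\cap\Delta\ne\emptyset}D_B^2\Big]^{1/2}+\sum_{2^n>s}\frac s{2^n}{\sum_B}'|D_B|. \tag{9}$$

The inner sums run over blocks of level $n$, and the prime restricts to tents that are not affine on $\Delta$. Restricting the fitted polynomial to blocks of one level gives

$$F(\Delta)^2\ge\frac{2^n}s\sum_{B\subseteq\Delta}F(B)^2. \tag{10}$$

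*(a) Upper bound for $q>0$.* We show that $\mathbb EZ_q\lesssim N^{\Lambda(q,u)}$. By Lemma 1(i) we may replace $|D_B|$ by $r_B$. Since there are only $J$ levels, we may treat them separately.

If $2^n>s$, a block occurs in the primed sum for at most three segments, and a segment meets at most two blocks. By (8) and (3), the contribution is

$$\lesssim(s/2^n)^{q+1}N^{\Lambda(q,n/J)}\le N^{\Lambda(q,u)}.$$

If $2^n\le s$, let $U_*$ be the least $U_B$ among the blocks meeting $\Delta$. For the clustered choice, $\mathbb P(U_*\le t)\le t+2s/N$. By (5) and (7), these blocks satisfy

$$r_B^q\lesssim N^{\Lambda(q,u)}/\max(U_*,s/N),$$

and the right side has expectation $\lesssim N^{\Lambda(q,u)}$. For the independent choice, use Jensen's inequality and (8) when $q\ge2$, and $F_q\le F_2$ when $q<2$.

*(b) Lower bound for $q>0$.* Fix a small $\delta>0$ and a level with $2^n$ within a factor 2 of $sN^{-\delta}$. Put $t=t_q(u)\ge s/N$. The expected number of blocks with $U_B\le t/L$ is $K=tN/(2^nL)\ge N^\delta/(2L)$. For either choice, the actual number is $(1+o(1))K$ in probability.

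Only a fraction $O(N^{-\delta}+s/N)$ of all blocks fail to lie inside a segment. By Markov's inequality, at least $K/2$ of the selected blocks lie inside segments, with probability tending to one. By (5), they have $r_B\gtrsim N^{-\delta}A_+(u,t)$. A segment contains at most $2N^\delta$ blocks, so Lemma 1(ii), (10) and (6) give

$$Z_q\gtrsim t\,[N^{-3\delta/2}A_+(u,t)]^q=N^{\Lambda(q,u)-3q\delta/2}.$$

*(c) Upper bound for $q<0$.* Use the same level. Every block in the right half of $\Delta_m$ has $r_B\ge A_-(n/J,ms/(2N))$. By Lemma 1(ii) and (10), w.o.p. $F(\Delta_m)\gtrsim A_-(n/J,ms/(2N))$ for all $m$. Then (6) and (3) give

$$Z_q\lesssim N^{\Lambda(q,n/J)}\sum_m\frac1m\lesssim N^{\Lambda(q,u)+|q|\delta}.$$

*(d) Lower bound for $q<0$.* For the independent choice, use $F_q\le F_2$ and (a). For the clustered choice put $t=t_q(u)$. At least $tN/(2s)$ segments lie in $[1,tN]$. Each meets a marked block, of any level, with probability at most $J(2/L+2s/N)\to0$. With probability tending to one, at least half of them meet none.

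On such a segment, (9) and (5) give $F(\Delta)\lesssim A_-(u,t)$. Hence $Z_q\gtrsim tA_-(u,t)^q=N^{\Lambda(q,u)}$.

Since $\delta$ is arbitrary, (2) holds for one series. It also holds after pooling. Indeed, (a) is a bound in expectation and (c) holds w.o.p., while (b) and (d) hold for at least half of the copies with probability tending to one. ∎

### C. Sign laws and proof of Theorem 1

Large amplitudes are produced by a small bias. Let $P_\lambda$ be the law obtained by drawing independent signs with means $\lambda_i$ and multiplying them all by one fair sign. If $\max|\lambda_i|\le L^{-4}$, then (S1) holds, and Hoeffding's inequality gives (S3) and

$$|w\cdot\varepsilon|\le|w\cdot\lambda|+\sqrt{LW}\quad\text{w.o.p.} \tag{11}$$

For $\lambda=\kappa w$,

$$\mathbb E(w\cdot\varepsilon)^2=W+\kappa^2\Big(W^2-\sum w_i^4\Big), \tag{12}$$

and on an active block the bracket lies between $W^2/2$ and $W^2$.

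Small amplitudes need cancellation. We use a martingale in the cube that moves orthogonally to $w$, an idea from balanced sampling and discrepancy theory [18–20]. We choose its speeds so that the resulting correlations have a special form, which will be essential in Section IV.

**Lemma 3.** *On an active block, for every $v\in[L,W]$ there is a law $Q_v$ satisfying (S1) and (S3), with $\mathbb E(w\cdot\varepsilon)^2=v$ and $|w\cdot\varepsilon|\le\sqrt{Lv}$ w.o.p. Moreover,*

$$\mathbb E\,\varepsilon_i\varepsilon_j=-(M_v)_{ij}\qquad(i\ne j),$$

*where $M_v$ is positive semidefinite and $(M_v)_{ii}\le CL/W$ for an absolute constant $C$.*

*Proof.* For a real vector $z$ put

$$d_i=(1-z_i^2)_+,\qquad S=\sum w_i^2d_i,\qquad C_{ij}=d_i\delta_{ij}-\frac{d_iw_i\,d_jw_j}{\max(S,1)}.$$

The matrix $(C_{ij})$ is bounded, continuous and positive semidefinite. For such coefficients there is a continuous martingale with $z(0)=0$ and $d\langle z_i,z_j\rangle=C_{ij}\,dt$ [21, Sec. 6.1]. It stays in the cube, since Itô's formula shows that $(|z_i|-1)_+^3$ is a nonnegative local martingale starting at zero.

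Initially $S=W$. Stop at the first time $T$ at which $S=v$. Before $T$ we have $S\ge L$ and $\sum_jC_{ij}w_j=0$, so $w\cdot z=0$. Itô's formula gives the following rates.

- The drift of $d_i$ is $-C_{ii}\le-d_i(1-1/S)$.
- The drift of $S$ lies between $-S$ and $-(S-1)$.
- The quadratic variation of $S$ grows at rate at most $4\sum_jw_j^4z_j^2d_j\le4S$.
- The covariation of $d_i$ and $S$ has rate $4z_i\sum_jC_{ij}w_j^2z_j$, of modulus at most $8d_i$.

The drift of $d_i/S$ is therefore at most

$$-\frac{d_i}S\Big(1-\frac1S\Big)+\frac{d_i}S+\frac{4d_i}{S^2}+\frac{8d_i}{S^2}\le\frac{13}L\,\frac{d_i}S.$$

Thus $e^{-13t/L}d_i/S$ and $e^{t/2}S$, stopped at $T$, are supermartingales. It follows that

$$\mathbb E[d_i/S;\,t<T]\le e^{13t/L}/W,\qquad\mathbb P(T>t)\le We^{-t/2}. \tag{13}$$

Given $z(T)$, draw $\varepsilon$ from $P_{z(T)}$. The off-diagonal correlations are then $-(M_v)_{ij}$, where

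$$(M_v)_{ij}=\mathbb E\int_0^T\frac{d_iw_i\,d_jw_j}S\,dt.$$

This matrix is positive semidefinite. Splitting the integral at $t=L$ and using (13), we obtain $(M_v)_{ii}\le e^{13}L/W+2We^{-L/2}\le CL/W$.

Given $z(T)$ and the common sign, $w\cdot\varepsilon$ is a sum of independent bounded terms, with mean zero and variance exactly $S=v$. Bernstein's inequality gives the stated tail bound.

Finally, $T\le L$ w.o.p., and then $a\cdot z$ has quadratic variation at most $L\ell$. The exponential martingale bound and Hoeffding's inequality give $|a\cdot\varepsilon|\le2L\sqrt\ell$ w.o.p., which implies (S3). ∎

*Proof of Theorem 1.* Take the clustered choice. On an active block set

$$v=L+L^{-16}N^{\Lambda(2,n/J)}\,\frac{r_B^2}{\mathbb E\,r_B^2}.$$

By (8), $v\approx r_B^2$ and $v\le2L^{-15}\ell^2$. If $v\le W$, use $Q_v$. Otherwise use $P_{\kappa w}$, with $\kappa$ chosen to make (12) equal to $v$. In that case $\kappa^2\le2v/W^2\le4L^{-9}$, so (11) applies. Both laws satisfy (S1)–(S3), and Lemma 2 shows that $\Phi$ is realized.

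The $D_B$ are orthogonal, so by (4) the covariances of $y$ are determined by the numbers $\mathbb ED_B^2$. For $\ell\ge L^{20}$, up to a negligible error,

$$\mathbb ED_B^2=L^3+L^{-14}N^{\Lambda(2,n/J)}.$$

A shorter block is split uniformly. The conditional mean of $D_B^2$ is then $\ell^2/(\ell-1)$ times the variance of the block's values, so

$$\mathbb ED_B^2=\frac{\ell^2}{\ell-1}\Big(1-\sum_{B'\supsetneq B}\frac{\mathbb ED_{B'}^2}{|B'|^2}\Big).$$

By induction on the level, all these numbers depend on $\Phi$ only through $\Phi(2,\cdot)$, up to negligible errors. ∎

### D. Power laws and the width of the spectrum

Fix $0<H<1$, $q_*\ge2$ and $0\le\theta<1$. Let $\zeta(q)=qh(q)$ be given on $[-q_*,q_*]$, with $\zeta(0)=0$ and $h(2)=H$. We say that $h$ *occurs at $\theta$* if, for some $\gamma\in(0,1)$, a reordering realizes a noise-like surface with $\Phi(2,u)=Hu$ for all $u$ and

$$\partial_u\Phi(q,u)=h(q)\qquad(\theta\gamma<u<\gamma,\ 0<|q|\le q_*).$$

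The fitting range runs from $s_{\min}=N^{\theta\gamma}$ to $s_{\max}=N^\gamma$.

**Corollary.** *(i) $h$ occurs at $\theta=0$ if and only if $\zeta$ is convex with slopes in $[0,1]$.*

*(ii) Let $\theta>0$, and let $\zeta$ be concave with slopes in $[0,1]$. Denote its end slopes by $\alpha_{\max}=\zeta'(-q_*)$ and $\alpha_{\min}=\zeta'(q_*)$. Then $h$ occurs at $\theta$ if and only if*

$$\frac{H-\theta}{1-\theta}\le\alpha_{\min}\le\alpha_{\max}\le\frac H{1-\theta}. \tag{14}$$

*In particular,*

$$\Delta\alpha=\alpha_{\max}-\alpha_{\min}\le\frac{\log s_{\min}}{\log(s_{\max}/s_{\min})}, \tag{15}$$

*and equality is attainable whenever $\theta\le\min(H,1-H)$.*

*Proof.* By (C1) and (3), $\Lambda(\cdot,u)$ is convex with slopes in $[0,u]$. If $h$ occurs, then

$$\gamma(1-\theta)\zeta=\Lambda(\cdot,\gamma)-\Lambda(\cdot,\theta\gamma).$$

This gives necessity in (i). The slope of $\Lambda(\cdot,\gamma)$ is at most $\gamma H$ at $-q_*$ and at least $\gamma H$ at $q_*$, which gives (14).

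Conversely, extend $\zeta$ affinely beyond $\pm q_*$. Then $0\le h\le1$, and $h$ is Lipschitz in $1/q$ on each half-line, because $q\zeta'-\zeta$ is bounded. Put $\Phi=Hu+\phi(u)(h-H)$, with

$$\phi(u)=\min\Big(u,\frac{\gamma(1-u)}{1-\gamma}\Big)\ \text{ in (i)},\qquad\phi(u)=-\min\Big(\frac{(1-\theta)u}\theta,(\gamma-u)_+\Big)\ \text{ in (ii)}.$$

Condition (C1) holds because $\phi\zeta$ is convex. For small $\gamma$, (C2) holds because $|\phi|\le\gamma(1-u)/(1-\gamma)$, and (3) holds for $u\ge\theta\gamma$. In (ii), the remaining slope is $[H-(1-\theta)h]/\theta$, which lies in $[0,1]$ by (14). Theorem 1 now applies. A function $\zeta$ with two affine pieces and the extreme slopes in (14) gives equality in (15). ∎

## IV. Search for the order of the correlations behind multifractality

Fixing the power spectrum leaves nonlinear correlations free. We now ask what remains possible when all correlations of at most $k$ times are exactly those of the shuffled record.

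**Theorem 2.** *Fix any light-tailed record, an integer $k\ge2$ and a noise-like surface $\Phi$.*

*(i) For $k=2$ or $3$, a $k$-wise uniform reordering realizing $\Phi$ exists if and only if $\Phi$ is admissible and $\Phi(2,u)=u/2$.*

*(ii) For $k\ge4$, put $k_0=2\lfloor k/2\rfloor$ and consider positive moments only. A $k$-wise uniform reordering realizing $\Phi$ exists if and only if $\Phi$ is admissible and $\Phi(q,u)=u/2$ for $0<q\le k_0$.*

*(iii) The uniform shuffle realizes $\Phi(q,u)=u/2$ for every real $q\ne0$.*

### A. The shuffled series and the necessary conditions

For $\Phi=u/2$ we have $r_B=\sqrt\ell$, and independent fair signs satisfy (S1)–(S3). Lemma 2 proves (iii). For light-tailed records, this also establishes the behavior of negative moments anticipated in [4].

Now let a $k$-wise uniform reordering realize $\Phi$, and let $j\le k$ be positive and even. Since $Z_j$ is a polynomial of degree $j$ in $y$, its mean is the same as for the shuffle. By steps (a) and (b) of Lemma 2, that mean is $N^{ju/2+o(1)}$.

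Since $Z_j\le(LN)^j$, Chebyshev's inequality shows that the average over $N^b$ copies is asymptotic to this mean when $b$ is large. Hence $\Phi(j,u)=u/2$. If $k\ge4$, the convex function $\Lambda(\cdot,u)$ agrees with $qu/2$ at the three points $0,2,k_0$, and therefore on all of $[0,k_0]$. Together with (C1) and (C2), this proves necessity in (i) and (ii).

For sufficiency we use the following observation. Suppose that at each level, given the earlier levels and the current pairings, any $k$ of the signs are independent and fair. Then any $k$ labeled values move down the tree with the same transition probabilities as in the shuffle. The reordering is therefore $k$-wise uniform.

### B. Removing all two- and three-point correlations

We cancel the correlations of Lemma 3 exactly, using rare blocks with a large sum. The principle that rare large sums can carry the variance comes from the pairwise independent examples [9–11]. Here the weights are arbitrary, and the cancellation rests on the positivity and the small diagonal of $M_v$.

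**Lemma 4.** *On an active block, let $\Gamma$ be positive semidefinite with $\Gamma_{ii}\le L^{-10}$. There is a law satisfying (S1) and (S3) such that $\mathbb E\,\varepsilon_i\varepsilon_j=\Gamma_{ij}$ for $i\ne j$, and $|w\cdot\varepsilon|\lesssim(W+w^T\Gamma w)^{1/2}$ w.o.p.*

*Proof.* Put $\eta=e^{-L}$, and let $G$ be a centered Gaussian vector with covariance $\Gamma/(1-\eta)$. Set $\lambda=G$ if $\max|G_i|\le L^{-4}$, and $\lambda=0$ otherwise. The second case has probability at most $2Ne^{-L^2/4}$. By Cauchy–Schwarz, the errors

$$e_{ij}=\Gamma_{ij}-(1-\eta)\,\mathbb E\lambda_i\lambda_j$$

satisfy $\sum_{i<j}|e_{ij}|\le\eta$ for large $N$.

With probability $1-\eta$, draw $\lambda$ and use $P_\lambda$. For each $i<j$, with probability $|e_{ij}|$, use fair signs conditioned on $\varepsilon_i\varepsilon_j=\operatorname{sgn}e_{ij}$. With the remaining probability, use independent fair signs. This mixture is symmetric and has exactly the required correlations. Since $\eta$ is negligible, the bounds follow from those for $P_\lambda$ and the Gaussian tail of $w\cdot G$. ∎

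*Proof of sufficiency in (i).* Take the clustered choice, and note that $N^{\Lambda(2,n/J)}=\ell$. Call an active block *loud* if it is marked and $r_B^2\ge\ell$, and *quiet* otherwise. A block is quiet with probability at least $1-1/L$, and then $r_B^2\le\ell$.

On a quiet block use $Q_v$ with

$$v=\min(Lr_B^2,W/2)\approx r_B^2.$$

This law satisfies (S1)–(S3). Averaging over $U_B$ with $w$ fixed, define

$$\bar M=\mathbb E[M_v;\text{quiet}],\qquad\rho=\min\Big(\frac{r_B^2}\ell,\frac\ell{L^{16}}\Big),\qquad R^2=\frac\rho{\mathbb E[\rho;\text{loud}]}.$$

To bound the denominator, put $t=t_2(n/J)$. By (6), $A_+(n/J,t)^2=\ell/t$, so (5) gives $t\ge1/\ell$. If $U_B\le\min(tL^{16},1/L)$, the block is loud and $r_B^2\ge\ell/t$. Hence

$$\mathbb E[\rho;\text{loud}]\ge\min(tL^{16},1/L)\,\min(1/t,\ell/L^{16})\ge1/L.$$

By (8) the denominator is also at most $L^{17}$. Thus $R^2\approx r_B^2/\ell$ and $R^2\le\ell/L^{15}$.

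On a loud block apply Lemma 4 with $\Gamma=R^2\bar M$. This is allowed because

$$\Gamma_{ii}\le\frac\ell{L^{15}}\cdot\frac{CL}W\le CL^{-11}\le L^{-10}.$$

The variance identity in Lemma 3 gives

$$\sum_{i\ne j}w_iw_j\bar M_{ij}=\mathbb E[W-v;\text{quiet}]\in[W/4,W].$$

The loud law therefore has $\mathbb E(w\cdot\varepsilon)^2\ge R^2W/4\gtrsim r_B^2$. Also $W+w^T\Gamma w\le W+2R^2W\lesssim r_B^2$. So (S2) holds, and Lemma 2 shows that $\Phi$ is realized.

It remains to check uniformity. Condition on the earlier levels and the current pairings, which are independent of $\omega_n$. For two distinct signs in the same active block,

$$\mathbb E\,\varepsilon_i\varepsilon_j=-\bar M_{ij}+\mathbb E[R^2;\text{loud}]\,\bar M_{ij}=0.$$

The same holds trivially in an inactive block. Every other nonempty product of at most three distinct signs contains an odd number of signs from some block. Given $\omega_n$, the blocks are independent and symmetric, so such a product also has mean zero. Any three signs are thus independent and fair, and the reordering is exactly 3-wise uniform. ∎

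### C. Correlations of higher order

*Proof of sufficiency in (ii).* Extend $\Phi$ by $u/2$ to negative $q$, and take the independent choice. Unmarked blocks then have $r_B=\sqrt\ell$, and marked blocks have $r_B\ge\sqrt\ell$. On a marked active block use $P_\lambda$ with

$$\lambda=\frac{Rw}{\sqrt W},\qquad R=\frac{r_B}{L^7\sqrt\ell}.$$

Here $\max|\lambda_i|\le L^{-5}$, and (11) and (12) give (S2). By (8), $\mathbb ER^{k_0}\le L^{17-7k_0}\to0$.

We choose the law on unmarked blocks by the duality between $k$-wise independence and polynomials of degree $k$ (see [22]). Write $\mathbb E_0$ for expectation under fair signs, and take norms with respect to that law. For polynomials $f(\varepsilon)$ of degree at most $k$, define

$$\mathcal T(f)=\mathbb E\big[\mathbb E_{P_\lambda}f-\mathbb E_0f;\ \text{marked}\big].$$

Under $P_\lambda$, the monomial indexed by a set $I$ has mean $\prod_{i\in I}\lambda_i$ if $|I|$ is even, and zero otherwise. Since $\sum_{|I|=j}\prod_{i\in I}\lambda_i^2\le R^{2j}$,

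$$|\mathcal T(f)|\le\|f\|_2\sum_{j=2,4,\dots,k_0}\mathbb ER^j=o(1)\,\|f\|_2.$$

Polynomials of degree at most $k$ on the discrete cube satisfy $\|f\|_2\le e^k\|f\|_1$ [23, Thm. 9.22]. By the Hahn–Banach theorem, there is a function $g$ with $|g|\le1/2$ such that

$$(1-1/L)\,\mathbb E_0[gf]=-\mathcal T(f)$$

for all these $f$. Since $\mathcal T$ vanishes on constants and on odd polynomials, $g$ has mean zero and may be taken even.

On unmarked active blocks use the density $1+g$ with respect to fair signs. It lies between $1/2$ and $3/2$, so (S1)–(S3) hold, and Lemma 2 shows that $\Phi$ is realized. After averaging over $U_B$, every polynomial of degree at most $k$ has its fair mean. Different blocks are independent, so the reordering is exactly $k$-wise uniform. ∎

## V. Conclusion

We have characterized the noise-like scaling laws that MF-DFA can produce from a given light-tailed set of values. The table lists the restrictions that arise in addition to (C1) and (C2).

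| Agreement with the shuffled record | Moments covered | Exact additional restriction |
|---|---|---|
| Values only | all $q\ne0$ | none |
| All two-point, or all three-point, distributions | all $q\ne0$ | $h(2)=1/2$ |
| All $k$-point distributions, $k\ge4$ | $q>0$ | $h(q)=1/2$ for $q\le2\lfloor k/2\rfloor$ |
| The full distribution | all $q\ne0$ | $h(q)=1/2$ |

The last row justifies, asymptotically, the inference of [3,4] that multifractality must come from the ordering of the data. The other rows show its limits. Multifractality needs no two- or three-point correlation of any kind, and no fixed order of correlation decides whether it is present.

For Hurst exponents such as those of the discharge current, the monofractal law $h\equiv H$ and every law in the Corollary with the same $H$ can share their values and their mean power spectrum. Weak anti-correlation therefore does not determine the $q$-dependence. The Corollary also shows that a nondecreasing $h(q)$, the ordering reported in [3], is the only possibility for a power law that extends down to the sampling scale. A concave $\zeta$ requires a lower cutoff, and its width is limited by (15).

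These statements concern the exponents of $F_q(s)$ as $N\to\infty$. We have not reanalyzed the discharge data, and the factors $L^C$ are too large to provide error bars at laboratory lengths. The constructed series need not be stationary, and we make no claim about pointwise Hölder spectra. The classification of negative moments for $k\ge4$ and the extension to heavy-tailed records remain open.
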